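\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\SN}{{\mathcal{SN}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\eq}{{\mathfrak{eq}}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\non}{{\mathsf{non}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\diam}{\operatorname{diam}}
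\newcommand{\sub}{\subseteq}
\newcommand{\omom}{\omega^\omega}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Covering cardinals of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many translates of a single nowhere dense set does it take to cover a Polish group? We prove that the answer is $\cov(\M)$ whenever the group is not locally compact. Together with the known locally compact case, this answers a question of Miller and Stepr\=ans~\cite{MS06}: for a non-discrete Polish group the number is always $\cov(\M)$ or $\eq$. The dichotomy persists if the translating elements must come from a given uncountable analytic subgroup. The proof adapts the slalom reduction by which Brech, Brendle, and Telles~\cite{BBT24} computed the density number. It also determines the least size of a subset of such a subgroup that does not have strong measure zero. Finally, we show that every non-locally compact Polish group contains a uniform copy of the Baire space, and that the corresponding statement for $F_\sigma$ subgroups is false.
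\end{abstract}

\maketitle

\section{Introduction}

The least number of nowhere dense sets covering a non-discrete Polish group is $\cov(\M)$, whatever the group. The group begins to matter when all sets in the cover have to be translates of one set. For the Cantor group, the theorem of Galvin, Mycielski, and Solovay~\cite{GMS17} identifies the resulting cardinal with the least size of a set without strong measure zero, and this is consistently larger than $\cov(\M)$~\cite{GJS93}. Miller and Stepr\=ans~\cite{MS06} took up the problem for general Polish groups. Here we complete the computation, starting from an idea of Brech, Brendle, and Telles~\cite{BBT24} about permutations and asymptotic density. First we fix some terminology.

Throughout, $G$ is a Polish group and $d$ is a compatible left-invariant metric on $G$. Metric notions in $G$ refer to $d$ unless we say otherwise. Let $B_r$ be the open ball of radius $r$ around the identity. Then $B_r^{-1}=B_r$ and $B_rB_s\sub B_{r+s}$, and the ball of radius $r$ around $x$ is $xB_r$. Right translations need not be isometries, but for all $z\in G$ and $\eta>0$ there is $\varepsilon>0$ such that
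\begin{equation}\label{right}
d(x,y)\geq\eta\quad\Longrightarrow\quad d(xz,yz)\geq\varepsilon .
\end{equation}
Indeed, it suffices that $zB_\varepsilon z^{-1}\sub B_\eta$.

The metric $d$ need not be complete, but $D(x,y)=d(x,y)+d(x^{-1},y^{-1})$ is a complete compatible metric~\cite[Section 1.2]{BK96}. So $A\sub G$ has compact closure iff both $A$ and $A^{-1}$ are totally bounded. A set is {\em $\sigma$-bounded} if it is a union of countably many totally bounded sets $A_n$. Considering the sets $A_n\cap A_m^{-1}$, we see that a subgroup is $\sigma$-bounded iff it is contained in a $\sigma$-compact subset of $G$. By the Baire category theorem, $G$ itself is $\sigma$-bounded iff it is locally compact.

\begin{definition}
Let $H$ be an uncountable analytic subgroup of $G$. The {\em covering number} $\cov(G,H)$ is the least size of a set $A\sub H$ such that $AC=G$ for some closed nowhere dense $C\sub G$. The cardinal $\cov^*(G,H)$ is defined in the same way with $C$ meager. For non-discrete $G$ let $\cov_G=\cov(G,G)$ and $\cov^*_G=\cov^*(G,G)$.
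\end{definition}

A subset of a metric space has {\em strong measure zero} if, for every sequence of positive reals $\varepsilon_n$, it can be covered by sets $E_n$ with $\diam E_n\leq\varepsilon_n$. Splitting $\omega$ into infinitely many infinite pieces, one can then arrange that each of its points lies in infinitely many $E_n$. Let $\non(\SN(H))$ be the least size of a subset of $H$ that does not have strong measure zero.

The cardinal $\eq$ is the least size of a bounded family $F\sub\omom$ such that every $g\in\omom$ is eventually different from some $f\in F$. It equals the least size of a subset of $2^\omega$ without strong measure zero (\cite{Mi81}, see also~\cite[Section 2.7]{BJ95}).

\begin{problem}[Miller and Stepr\=ans~\cite{MS06}]\label{MSproblem}
Is it true that every non-discrete Polish group $G$ satisfies $\cov_G=\cov(\M)$ or $\cov_G=\eq$?
\end{problem}

Miller and Stepr\=ans obtained the value $\cov(\M)$ for $\Sym(\omega)$, for infinite-dimensional Banach spaces with an unconditional basis, and for several homeomorphism groups. Dobrowolski and Marciszewski~\cite{DM08} obtained it for all non-locally compact Polish groups with a {\em complete} left-invariant metric. Hru\v s\'ak, Wohofsky, and Zindulka~\cite{HWZ16} computed $\non(\SN(G))$ for these groups, and showed that the value is $\eq$ in the locally compact case (see also the survey~\cite{HZ20}). As far as we know, the problem has remained open in the absence of a complete left-invariant metric.

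The following bounds are standard. The third inequality is Prikry's argument (see~\cite{HWZ16}).

\begin{proposition}\label{bounds}
If $H$ is an uncountable analytic subgroup of $G$, then
\[ \cov(\M)\leq\cov^*(G,H)\leq\cov(G,H)\leq\non(\SN(H))\leq\eq .\]
\end{proposition}

\begin{proof}
The first inequality holds because $G$ has no isolated points, and the second is trivial. The last holds because $H$ contains a Cantor set, which by compactness is uniformly homeomorphic to $2^\omega$.

For the third, let $(\varepsilon_n:n\in\omega)$ witness that $A\sub H$ does not have strong measure zero. Let $\{q_n:n\in\omega\}$ be dense in $G$. Then $C=G\setminus\bigcup_n q_nB_{\varepsilon_n/2}$ is closed and nowhere dense. For any $g\in G$, the balls $g^{-1}q_nB_{\varepsilon_n/2}$ fail to cover $A$. So $gA$ meets $C$, that is, $g^{-1}\in AC^{-1}$. Hence $AC^{-1}=G$.
\end{proof}

Our main result says that only the two extreme values occur:
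\[ \cov^*(G,H)=\cov(G,H)=\non(\SN(H))=
\begin{cases}
\cov(\M) & \text{if $H$ is not $\sigma$-bounded,}\\
\eq & \text{if $H$ is $\sigma$-bounded.}
\end{cases} \]
The first case is the new one, and we prove it in Section 2 by means of a Tukey reduction (Theorem~\ref{main}). Section 3 treats the second case by a classical argument and deduces the positive answer to Problem~\ref{MSproblem} (Corollary~\ref{dichotomy}). There we also show that Menger-bounded analytic subgroups are $\sigma$-bounded. In Section 4 we find a uniform copy of $\omom$ in every non-locally compact Polish group, and we give an example showing that such copies cannot account for the result on subgroups. Section 5 collects some questions.

All proofs are in ZFC and none uses forcing. Background on cardinal invariants can be found in~\cite{BJ95}.

\section{The covering number and the meager ideal}

We use relational systems with the conventions of~\cite{BBT24}. For a triple $\A=(A_-,A_+,A)$ with $A\sub A_-\times A_+$, let $\dd(\A)$ be the least size of a set $F\sub A_+$ such that each member of $A_-$ is related to some member of $F$. Let $\bb(\A)$ be the least size of a set $F\sub A_-$ whose members are not all related to one and the same member of $A_+$. We write $\A\leq_T\A'$ if there are maps $\varphi_-:A_-\to A'_-$ and $\varphi_+:A'_+\to A_+$ such that $\varphi_-(a)\,A'\,a'$ implies $a\,A\,\varphi_+(a')$. In this case $\dd(\A)\leq\dd(\A')$ and $\bb(\A')\leq\bb(\A)$.

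If $G$ is non-discrete and $\M$ is its meager ideal, then $\dd(\M,G,\not\ni)=\non(\M)$ and $\bb(\M,G,\not\ni)=\cov(\M)$.

Our slaloms are indexed by the countable set $T=\omega^{<\omega}$. Given $h:T\to\omega\setminus\{0\}$, let $\Phi_h$ be the set of all $\phi:T\to[\omega]^{<\omega}$ with $|\phi(s)|\leq h(s)$ for all $s$. For $f\in\omega^T$ write $f\in^\infty\phi$ if $f(s)\in\phi(s)$ for infinitely many $s$.

\begin{theorem}[Bartoszy\'nski {\cite{Ba87}, \cite[Lemmas 2.4.2 and 2.4.8]{BJ95}}]\label{slaloms}
For every $h:T\to\omega\setminus\{0\}$,
\[ \dd(\omega^T,\Phi_h,\in^\infty)=\non(\M)\quad\text{and}\quad\bb(\omega^T,\Phi_h,\in^\infty)=\cov(\M). \]
\end{theorem}

Two further systems come from the group. Let $\E$ be the set of sequences $E=(E_m:m\in\omega)$ of subsets of $G$ with $\diam E_m\leq 2^{-m}$. Write $x\in^\infty E$ if $x\in E_m$ for infinitely many $m$. Next, let $(q_m:m\in\omega)$ list a dense subset of $G$, each element infinitely often, and put
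\[ O_m=q_mB_{2^{-m-1}},\qquad M=\{x\in G: x\in O_m\text{ for only finitely many }m\}. \]
The set $M$ is meager. Write $x\,R\,g$ if $gx\notin M$.

\begin{theorem}\label{main}
Let $H$ be an analytic subgroup of $G$ that is not $\sigma$-bounded. Then there is $h:T\to\omega\setminus\{0\}$ such that
\[ (\omega^T,\Phi_h,\in^\infty)\leq_T(H,\E,\in^\infty)\leq_T(H,G,R)\leq_T(\M,G,\not\ni). \]
\end{theorem}

\begin{corollary}\label{main-cor}
Let $H$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item $\cov^*(G,H)=\cov(G,H)=\non(\SN(H))=\cov(\M)$.
\item The least number of left translates of $M$ whose intersection misses $H$ is $\non(\M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{slaloms} and~\ref{main}, all four systems have $\bb=\cov(\M)$ and $\dd=\non(\M)$. If $A\sub H$ has strong measure zero, then some $E\in\E$ satisfies $x\in^\infty E$ for all $x\in A$. Hence $\non(\SN(H))\leq\bb(H,\E,\in^\infty)=\cov(\M)$, and (1) follows from Proposition~\ref{bounds}. The cardinal in (2) is $\dd(H,G,R)$.
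\end{proof}

Part (2) is modeled on~\cite[Section 2]{BBT24}, where it is shown that for fewer than $\non(\M)$ permutations there is an infinite set which all of them send to a set of density zero. That set is obtained from a function $f$ avoiding certain slaloms by the recursion $a_{n+1}=f(a_n)$. Since $f$ is evaluated at the position already reached, the obstacles to be avoided at a step, and their number, may depend on the earlier steps.

We run this recursion along a tree of subsets of $H$. Each node will be responsible for avoiding finitely many of the sets $E_m$. For every $m$ to be taken care of, the scale at which the tree splits next must be known {\em before} a successor is chosen. This is the defining feature of Spinas's uniform trees~\cite{Sp94}, and the main work is to find such a tree in $H$.

Call an infinite sequence $(z_i:i\in\omega)$ in $G$ {\em $\delta$-separated} if $d(z_i,z_j)\geq\delta$ for $i\neq j$. Call it {\em $\delta$-spread} if each open ball of radius $\delta$ contains $z_i$ for only finitely many $i$. A $2\delta$-separated sequence is $\delta$-spread, and every subsequence of a $\delta$-spread sequence has a $\delta$-separated subsequence. A set fails to be totally bounded iff it contains a $\delta$-separated sequence for some $\delta>0$. In the next three lemmas, $H$ is as in Theorem~\ref{main}.

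\begin{lemma}\label{param}
There are a nonempty Polish space $P$ and a continuous $\pi:P\to H$ such that, for every nonempty open $U\sub P$, neither $\pi[U]$ nor $\pi[U]^{-1}$ is totally bounded.
\end{lemma}

\begin{proof}
Let $\rho:\omom\to H$ be a continuous surjection, and let $N$ be the union of all basic open sets with $\sigma$-bounded image. Then $\rho[N]$ is $\sigma$-bounded, so the closed set $F=\omom\setminus N$ is nonempty. If $U$ is basic open and $\rho[U\cap F]$ is totally bounded, then $\rho[U]$ is $\sigma$-bounded, and so $U\cap F=\emptyset$.

Let $P=F\times F$ and $\pi(p,q)=\rho(p)\rho(q)^{-1}$. Suppose $U_0,U_1\sub F$ are nonempty and relatively open. Then $\pi[U_0\times U_1]$ contains a right translate of $\rho[U_0]$, so by~\eqref{right} it is not totally bounded. The same applies to its inverse, which is $\pi[U_1\times U_0]$.
\end{proof}

The points of our tree will be products of two factors, which take turns at splitting. A splitting of the left factor is seen through right multiplication by the right factor, and this may contract distances by an amount we do not control. The next lemma overcomes the difficulty.

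\begin{lemma}\label{factors}
There are nonempty Polish spaces $X,Y$, continuous maps $\alpha:X\to H$ and $\beta:Y\to H$, and numbers $\gamma(V)>0$ for nonempty open $V\sub Y$, with the following property. For all nonempty open $U\sub X$ and $V\sub Y$ there are $\varepsilon>0$ and points $x_i\in U$, $y_j\in V$ $(i,j\in\omega)$ such that
\begin{enumerate}
\item $(\beta(y_j):j\in\omega)$ is $\gamma(V)$-separated,
\item $(\alpha(x_i)\beta(y_j):i\in\omega)$ is $\varepsilon$-spread for every $j$.
\end{enumerate}
\end{lemma}

What matters is that $\gamma(V)$ does not depend on $U$, and $\varepsilon$ does not depend on $j$.

\begin{proof}
Take $P$ and $\pi$ from Lemma~\ref{param}.

\underline{Case 1.} There are nonempty open $X,Y\sub P$ such that, for every nonempty open $U\sub X$, there are $\varepsilon>0$ and $x_i\in U$ for which $(\pi(x_i)\pi(y):i\in\omega)$ is $\varepsilon$-spread for all $y\in Y$.

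Let $\alpha$ and $\beta$ be the restrictions of $\pi$ to $X$ and $Y$. Choose $\gamma(V)$ such that $\pi[V]$ contains a $\gamma(V)$-separated sequence. This gives (1), and the case assumption gives (2).

\underline{Case 2.} Otherwise, for all nonempty open $V_0,V_1\sub P$ there is a nonempty open $W\sub V_0$ such that:
\begin{itemize}
\item[$(\star)$] for every sequence $(p_j:j\in\omega)$ in $W$ and every $\eta>0$ there is $q\in V_1$ such that $(\pi(p_j)\pi(q):j\in\omega)$ is not $\eta$-spread.
\end{itemize}
Put
\[ X=P,\qquad \alpha=\pi,\qquad Y=P\times P,\qquad \beta(p,q)=(\pi(p)\pi(q))^{-1}. \]
Given $V$, fix a nonempty open rectangle $V_0\times V_1\sub V$ and a set $W$ as above. By Lemma~\ref{param} we can choose $\gamma(V)>0$ and $p_j\in W$ such that $(\pi(p_j)^{-1}:j\in\omega)$ is $\gamma(V)$-separated.

Now let $U$ be given. Choose $\eta>0$ and $x_i\in U$ such that $(\pi(x_i):i\in\omega)$ is $3\eta$-separated. By $(\star)$, after passing to a subsequence of the $p_j$, there are $q\in V_1$ and $z\in G$ with $\pi(p_j)\pi(q)\in zB_\eta$ for all $j$. Let $y_j=(p_j,q)\in V$. Since $\beta(y_j)=\pi(q)^{-1}\pi(p_j)^{-1}$, left invariance gives (1).

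We also have $\beta(y_j)=v_jz^{-1}$ for some $v_j\in B_\eta$. Right multiplication by $v_j$ moves each point by less than $\eta$, so $(\pi(x_i)v_j:i\in\omega)$ is $\eta$-separated. By~\eqref{right} there is $\varepsilon>0$, depending only on $z$ and $\eta$, such that $(\pi(x_i)v_jz^{-1}:i\in\omega)$ is $2\varepsilon$-separated for every $j$. This gives (2).
\end{proof}

\begin{lemma}\label{tree}
There are sets $Z_s\sub H$ and numbers $\delta_s>0$, for $s\in T$, such that
\begin{enumerate}
\item $\bigcap_n Z_{b\restriction n}\neq\emptyset$ for all $b\in\omom$,
\item $d(Z_{s\cat i},Z_{s\cat j})\geq\delta_s/2$ for all $s$ and all $i\neq j$,
\item $\delta_{s\cat i}=\delta_{s\cat 0}$ for all $s$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X,Y,\alpha,\beta,\gamma$ from Lemma~\ref{factors}. Fix complete metrics on $X$ and $Y$ and a free ultrafilter $\U$ on $\omega$. A {\em box} is a product $U\times V$ of nonempty open sets $U\sub X$ and $V\sub Y$. Say that it is
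\begin{itemize}
\item {\em left $\delta$-ready} if $\alpha[U]\beta(y)$ contains a $\delta$-separated sequence for some $y\in V$,
\item {\em right $\delta$-ready} if $\gamma(V)\geq7\delta$.
\end{itemize}
We construct numbers $\delta_s$ and boxes $U_s\times V_s$, decreasing along branches, such that $U_s\times V_s$ is left or right $\delta_s$-ready. We then let $Z_s=\alpha[U_s]\beta[V_s]$. Begin with the box $X\times Y$ and $\delta_\emptyset=\gamma(Y)/7$. Suppose $U\times V=U_s\times V_s$ and $\delta=\delta_s$ are given.

\underline{Case 1. The box is left $\delta$-ready.} Choose $y\in V$ and $x_i\in U$ such that the points $z_i=\alpha(x_i)\beta(y)$ are $\delta$-separated. Choose open neighborhoods $V'$ of $y$ and $U_{s\cat i}$ of $x_i$ with
\[ \beta[V']\sub\beta(y)B_{\delta/8}\qquad\text{and}\qquad\alpha[U_{s\cat i}]\beta(y)\sub z_iB_{\delta/8}. \]
We also require that they have diameter at most $2^{-|s|}$ and that their closures lie in $V$ and $U$, respectively. Put $V_{s\cat i}=V'$ and $\delta_{s\cat i}=\gamma(V')/7$. The new boxes are right $\delta_{s\cat i}$-ready, and (3) holds. Since $Z_{s\cat i}\sub z_iB_{\delta/4}$, (2) holds too.

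\underline{Case 2. The box is not left $\delta$-ready.} Then $\gamma(V)\geq7\delta$. Take $\varepsilon$, $x_i$, and $y_j$ as in Lemma~\ref{factors}. For each $j$, the set $\alpha[U]\beta(y_j)$ contains no $\delta$-separated sequence, so finitely many balls of radius $\delta$ cover it. Hence there is $z_j\in G$ with
\[ I_j=\{i:\alpha(x_i)\beta(y_j)\in z_jB_\delta\}\in\U. \]
If $j\neq k$, pick $i\in I_j\cap I_k$. Then
\[ d(z_j,z_k)\geq d(\alpha(x_i)\beta(y_j),\alpha(x_i)\beta(y_k))-2\delta=d(\beta(y_j),\beta(y_k))-2\delta\geq5\delta. \]
Put $\delta_{s\cat j}=\varepsilon$ and
\[ U_{s\cat j}=\{x\in U:\alpha(x)\beta(y_j)\in z_jB_\delta\},\qquad
V_{s\cat j}=\{y\in V:\beta(y)\in\beta(y_j)B_\delta\}. \]
Again (3) is clear, and (2) follows from $Z_{s\cat j}\sub z_jB_{2\delta}$. The sequence $(\alpha(x_i)\beta(y_j):i\in I_j)$ has an $\varepsilon$-separated subsequence, so each new box is left $\varepsilon$-ready.

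In particular, Case 2 is always followed by Case 1. So Case 1 occurs infinitely often along each $b\in\omom$. By completeness, the boxes along $b$ have a common point $(x,y)$, and $\alpha(x)\beta(y)$ witnesses (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the two easy reductions. For the third, let $\varphi_-(x)=Mx^{-1}$ and $\varphi_+(g)=g$. If $g\notin Mx^{-1}$, then $x\,R\,g$. For the second, let $\varphi_-(x)=x$ and $\varphi_+(g)=(g^{-1}O_m:m\in\omega)$. This sequence belongs to $\E$ by left invariance, and $gx\notin M$ says exactly that $x\in^\infty\varphi_+(g)$.

For the first reduction, take $Z_s$ and $\delta_s$ from Lemma~\ref{tree}. By item (3) of that lemma we can choose natural numbers $m_s$ such that
\[ 2^{-m_s}<\delta_s/2\qquad\text{and}\qquad m_s<m_{s\cat0}=m_{s\cat i} \]
for all $s$ and $i$. Let $J_s=[m_s,m_{s\cat0})$ and $h(s)=|J_s|$. For $E\in\E$ put
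\[ \varphi_+(E)(s)=\{i:Z_{s\cat i}\cap E_m\neq\emptyset\text{ for some }m\in J_s\}. \]
If $m\in J_s$, then $\diam E_m<\delta_s/2$, so $E_m$ meets at most one $Z_{s\cat i}$. Thus $\varphi_+(E)\in\Phi_h$.

For $f\in\omega^T$ define recursively
\[ s^f_0=\emptyset,\qquad s^f_{n+1}={s^f_n}\cat f(s^f_n), \]
and choose $\varphi_-(f)\in\bigcap_nZ_{s^f_n}$. Since $J_{s^f_n}=[m_{s^f_n},m_{s^f_{n+1}})$, these finite intervals partition $[m_\emptyset,\infty)$.

Suppose $\varphi_-(f)\in^\infty E$. Then for infinitely many $n$ there is $m\in J_{s^f_n}$ with $\varphi_-(f)\in E_m$. For such $n$ and $m$, the set $E_m$ meets $Z_{s^f_{n+1}}$, which means that $f(s^f_n)\in\varphi_+(E)(s^f_n)$. The nodes $s^f_n$ are distinct, so $f\in^\infty\varphi_+(E)$.
\end{proof}

\section{Variations on the covering number: bounded subgroups}

We turn to the other half of the dichotomy. For $H=G$ the next theorem is known~\cite{HWZ16}. It rests on the Galvin--Mycielski--Solovay theorem for locally compact groups, due to Kysiak and Fremlin. The argument of~\cite{GMS17} needs compactness only for the set being translated, and we give it in this form.

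\begin{theorem}\label{bounded}
If $H$ is an uncountable $\sigma$-bounded analytic subgroup of $G$, then $\cov^*(G,H)=\cov(G,H)=\non(\SN(H))=\eq$.
\end{theorem}

\begin{corollary}\label{dichotomy}
For every non-discrete Polish group $G$,
\[ \cov_G=\cov^*_G=\non(\SN(G))=
\begin{cases}
\eq & \text{if $G$ is locally compact,}\\
\cov(\M) & \text{otherwise.}
\end{cases} \]
\end{corollary}

Thus Problem~\ref{MSproblem} has a positive answer. In a model of $\cov(\M)<\eq$, such as the one in~\cite{GJS93}, the value of $\cov_G$ decides whether $G$ is locally compact.

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Apply Corollary~\ref{main-cor} and Theorem~\ref{bounded} with $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
By Proposition~\ref{bounds} it suffices to show $\eq\leq\cov^*(G,H)$. Let $A\sub H$ have size less than $\eq$, and let $C$ be meager. Fix increasing nonempty compact sets $K_n$ covering $H$, and decreasing dense open sets $Q_n$ with $\bigcap_nQ_n\cap C^{-1}=\emptyset$. Each $K_n$ is a uniformly continuous image of $2^\omega$. So each $A\cap K_n$ has strong measure zero, and hence so does $A$.

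We construct numbers $\varepsilon_n>0$ and finite families $\W_n$ of nonempty open sets, with $\W_0=\{G\}$, such that:
\begin{itemize}
\item[$(\star\star)$] if $W\in\W_n$ and $E\sub K_n$ has diameter at most $\varepsilon_n$, then there is $W'\in\W_{n+1}$ of $D$-diameter at most $2^{-n}$ with $\overline{W'}\sub W$ and $W'E\sub Q_n$.
\end{itemize}
Given $W\in\W_n$ and $x\in K_n$, the set $W\cap Q_nx^{-1}$ is nonempty. So there are an open neighborhood $N$ of $x$ and a nonempty open $W'$ of $D$-diameter at most $2^{-n}$ with $\overline{W'}\sub W$ and $W'N\sub Q_n$. For each $W$, choose finitely many such $N$ covering $K_n$, and put the corresponding sets $W'$ into $\W_{n+1}$. Any $\varepsilon_n$ smaller than the Lebesgue numbers of these finitely many covers satisfies $(\star\star)$.

Choose sets $E_n$ with $\diam E_n\leq\varepsilon_n$ such that each point of $A$ lies in infinitely many of them. Starting with $W_0=G$, apply $(\star\star)$ to $W_n$ and $E_n\cap K_n$ to get $W_{n+1}$. As $D$ is complete, there is $g\in\bigcap_nW_n$. For $a\in A$ we have $ga\in Q_n$ for infinitely many $n$, and hence for all $n$. So $gA\cap C^{-1}=\emptyset$, that is, $g^{-1}\notin AC$.
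\end{proof}

The dividing line between the two cases can also be expressed by a selection principle. A topological group $H$ is {\em Menger-bounded}, or {\em $o$-bounded}, if for all neighborhoods $U_n$ of the identity there are finite $F_n\sub H$ with $H=\bigcup_nF_nU_n$. Banakh proved the following for Polish groups with a complete left-invariant metric~\cite{Ban00} and for a class of analytic groups including the abelian ones~\cite{Ban02}.

\begin{theorem}\label{menger}
An analytic subgroup $H$ of a Polish group is Menger-bounded iff it is $\sigma$-bounded.
\end{theorem}

\begin{proof}
A $\sigma$-bounded group is clearly Menger-bounded. Suppose $H$ is not $\sigma$-bounded, and use the notation of the first reduction in the proof of Theorem~\ref{main}. Let finite sets $F_m\sub H$ be given for $m\geq m_\emptyset$. If $m\in J_s$, then $F_mB_{2^{-m-1}}$ meets at most $|F_m|$ of the sets $Z_{s\cat i}$. So for each $s$ we can choose $f(s)$ such that $Z_{s\cat f(s)}$ misses $F_mB_{2^{-m-1}}$ for all $m\in J_s$. Then $\varphi_-(f)$ is a point of $H$ outside $\bigcup_{m\geq m_\emptyset}F_mB_{2^{-m-1}}$.
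\end{proof}

\section{Variations on the covering number: uniform copies}

A {\em uniform copy} of $\omom$ in $G$ is a subset uniformly homeomorphic to $\omom$ with its usual metric. If $d$ is complete and $G$ is not locally compact, then $G$ contains such a copy (see~\cite{HWZ16,HZ20}). This amounts to a tree whose scales depend only on the level, which is more than Lemma~\ref{tree} provides. We show that completeness of $d$ is not needed here either, but that the statement does not extend to analytic subgroups.

\begin{theorem}\label{copy}
Every non-locally compact Polish group contains a uniform copy of $\omom$.
\end{theorem}

\begin{proposition}\label{nocopy}
There is an $F_\sigma$ subgroup of $\ZZ^\omega$ that is not $\sigma$-bounded and contains no uniform copy of $\omom$.
\end{proposition}

Theorem~\ref{copy} gives a second route to Lemma~\ref{tree} when $H$ is closed. By Proposition~\ref{nocopy}, it cannot replace the construction of Section 2 in general.

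\begin{proof}[Proof of Theorem~\ref{copy}]
It suffices to find positive reals $r_n,\delta_n$ and points $x_s\in G$, with $x_\emptyset=1$, such that
\begin{enumerate}
\item[(a)] if $|s|=n$, then $(x_{s\cat i}:i\in\omega)$ is a $\delta_n$-separated sequence in $x_sB_{2r_n}$,
\item[(b)] $r_{n+1}\leq\min\{r_n/2,\delta_n/16\}$,
\item[(c)] $(x_{b\restriction n}^{-1}:n\in\omega)$ is Cauchy for every $b\in\omom$.
\end{enumerate}
Indeed, (a) and (b) give
\begin{equation}\label{tail}
x_t\in x_sB_{4r_{|s|}}\quad\text{for all }t\supseteq s .
\end{equation}
Together with (c), this shows that $(x_{b\restriction n}:n\in\omega)$ is $D$-Cauchy, so it has a limit $x_b$. If $b$ and $b'$ first differ at $n$, then
\[ \delta_n/2\leq\delta_n-8r_{n+1}\leq d(x_b,x_{b'})\leq8r_n . \]
Hence $b\mapsto x_b$ is a uniform embedding.

Call a set {\em $\delta$-wide} if it contains a $\delta$-separated sequence. Since $G$ is not locally compact and $B_\rho$ is symmetric, each $B_\rho$ is $\delta$-wide for some $\delta>0$.

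\underline{Case 1.} There is $r>0$ such that for every $\delta>0$ there is $\rho>0$ for which none of the sets $B_\rho u$, $u\in B_r$, is $\delta$-wide.

Let $r_0=r/4$, so that all points constructed lie in $B_r$ by~\eqref{tail}. Given $r_n$, choose $\rho\leq r_n$ as in the case assumption for $\delta=2^{-n}$. Choose $\delta_n$ such that $B_\rho$ is $\delta_n$-wide, and then $r_{n+1}$ satisfying (b).

Let $|s|=n$. As $x_s^{-1}\in B_r$, finitely many balls of radius $2^{-n}$ cover $B_\rho x_s^{-1}$. So there is a $\delta_n$-separated sequence $(k_i:i\in\omega)$ in $B_\rho$ such that all $k_ix_s^{-1}$ lie in one of these balls. Put $x_{s\cat i}=x_sk_0^{-1}k_i$. Then (a) holds, and (c) follows from
\[ d(x_{s\cat i}^{-1},x_s^{-1})=d(1,x_sk_0^{-1}k_ix_s^{-1})=d(k_0x_s^{-1},k_ix_s^{-1})<2^{1-n}. \]

\underline{Case 2.} Otherwise, for every $r>0$ there is $\delta(r)>0$ such that, for every $\rho>0$, the set $B_\rho u$ is $\delta(r)$-wide for some $u\in B_r$.

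We first choose all the scales, with $r_0=1$ and $\delta_n=\delta(r_n)$. Assign to each $N\geq1$ a pair $(n,\eta)$ with $n<N$ and $\eta$ a positive rational, so that every pair is assigned to some $N$. Suppose $r_m$ is defined for $m<N$, and let $(n,\eta)$ be assigned to $N$. Put $v_n=1$. For $m=n,\dots,N-1$ choose in turn
\begin{itemize}
\item a positive $\rho_m\leq r_m$ with $v_mB_{\rho_m}v_m^{-1}\sub B_{\eta/N}$,
\item $u_m\in B_{r_m}$ and a countably infinite $\delta_m$-separated set $A^N_m\sub B_{\rho_m}u_m$,
\end{itemize}
and put $v_{m+1}=v_mu_m$. Then $A^N_m\sub B_{2r_m}$ and $v_mA^N_m\sub B_{\eta/N}v_{m+1}$. Writing $w_N$ for the last element $v_N$ obtained at this stage, we get $A^N_n\cdots A^N_{N-1}\sub B_\eta w_N$. Now choose $r_N$ satisfying (b) and $w_NB_{4r_N}w_N^{-1}\sub B_\eta$. It follows that
\begin{equation}\label{round}
A^N_n\cdots A^N_{N-1}B_{4r_N}\sub B_{2\eta}w_N .
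\end{equation}

We define the points in rounds, the first of which starts at $\emptyset$. Suppose a round starts at a node $s$ of length $n$. Choose a rational $\eta>0$ with $x_sB_{2\eta}x_s^{-1}\sub B_{2^{-n}}$, and an $N$ to which $(n,\eta)$ is assigned. For $t\supseteq s$ with $|t|=m<N$, let $(x_{t\cat i}:i\in\omega)$ enumerate $x_tA^N_m$ without repetitions. Start a new round at each extension of $s$ of length $N$.

Condition (a) is clear. By~\eqref{tail} and~\eqref{round}, every $t\supseteq s$ of length at least $N$ satisfies
\[ x_t\in x_sB_{2\eta}w_N\sub B_{2^{-n}}x_sw_N . \]
So the inverses of all these points lie in one ball of radius $2^{-n}$. Infinitely many rounds start on each branch, and (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nocopy}]
For $k\geq1$ let
\[ H_k=\{x\in\ZZ^\omega:\ |\{i<n:|x(i)|>kn\}|\leq k\text{ for all }n\}. \]
These sets are closed and $H_k-H_\ell\sub H_{k+\ell}$, so $H=\bigcup_kH_k$ is an $F_\sigma$ subgroup.

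Given $f\in\omom$, let $a_0=0$ and $a_{m+1}=\max\{a_m,f(a_m)\}+1$. Define $x(a_m)=a_{m+1}$, and $x(i)=0$ for all other $i$. For each $n$ there is at most one $m$ with $a_m<n<a_{m+1}$, so $x\in H_1$. Also $x(i)>f(i)$ for infinitely many $i$. As $f$ was arbitrary, no $\sigma$-compact set contains $H$.

Suppose $e:\omom\to H$ is a uniform embedding. By the Baire category theorem, $e$ maps some basic open set into some $H_k$. So we may assume that its whole range lies in $H_k$. For each $n$ there is $\ell$ such that $b\restriction\ell$ determines $e(b)\restriction n$, and there is $n'>n$ such that $e(b)\restriction n'$ determines $b\restriction(\ell+1)$. Hence, starting from any $b$ and varying $b(\ell)$, we can make some $|e(b)(i)|$ with $n\leq i<n'$ as large as we like without changing $e(b)\restriction n$.

Let $n_0=0$ and $n_{j+1}=n_j'$. Applying this observation $k+1$ times, we find a point in the range of $e$ with $k+1$ coordinates below $n_{k+1}$ of absolute value greater than $kn_{k+1}$. This point is not in $H_k$, a contradiction.
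\end{proof}

\section{Questions and final remarks}

Analyticity of $H$ was used twice: to find a Cantor set in Proposition~\ref{bounds}, and in Lemma~\ref{param}. The definition of $\cov(G,H)$ makes sense for any subgroup containing a Cantor set.

\begin{question}
Does ZFC prove that $\cov(G,H)$ is $\cov(\M)$ or $\eq$ for every coanalytic subgroup $H$ that contains a Cantor set?
\end{question}

Between closed and analytic subgroups lie the {\em Polishable} ones, that is, the images of Polish groups under continuous homomorphisms. The results of Section 4 leave their status open.

\begin{question}
Does every Polishable subgroup that is not $\sigma$-bounded contain a uniform copy of $\omom$?
\end{question}

Finally, the theorem of~\cite{BBT24} from which we started concerns the action of $\Sym(\omega)$ on subsets of $\omega$, whereas we have only considered a group acting on itself. The second reduction in Theorem~\ref{main} uses that translations are isometries, and we have no substitute for this in a general action.

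\begin{question}
Let a Polish group act continuously and transitively on a Polish space $X$ without isolated points. Is the least number of translates of a meager set needed to cover $X$ always $\cov(\M)$ or $\eq$?
\end{question}

\end{document}
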